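# Sharp rates for interactive sparse mean estimation under information constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to absolute constants, the minimax rates for estimating a bounded sparse mean of a Gaussian or product Bernoulli distribution under communication or local privacy constraints. The rates hold for every sample size, dimension, sparsity and budget, and for every $\ell_p$ loss, including $p=\infty$. The lower bounds apply to fully interactive protocols and are attained by sequential ones. They come from a strengthening of the information contraction bound of Acharya, Canonne, Sun and Tyagi, which controls error exponents and allows unbounded likelihood ratios. The Gaussian and Bernoulli rates coincide when the error is small. At moderate error the Gaussian problem is strictly easier.

## 1 Introduction

Each of $n$ players holds one sample from a distribution on $\mathbb R^d$ with an unknown $s$-sparse mean. A player may release only $\ell$ bits, or only $\rho$-locally differentially private (LDP) information, but may react to what the others have released. We ask how well the mean can be estimated.

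Acharya, Canonne, Sun and Tyagi [1] developed a general lower bound for such problems. For mean estimation, their results leave a gap of $\sqrt{\log(dn)}$ for Gaussians, a gap of $\sqrt{\log s}$ under $\ell_\infty$ loss, and the restriction $s\ge4\log d$. We remove all three. The natural guess, that the Gaussian rate always equals the Bernoulli rate, turns out to be false.

### 1.1 Our results

Let $b=\min\{\ell,d\}$ under communication constraints and $b=\min\{\rho^2,\rho,d\}$ under privacy constraints. Put

$$
q=\begin{cases}p,&p<\infty,\\ \ln(es),&p=\infty,\end{cases}
\qquad
L=\max\Big\{1,\ \min\Big\{b,\ \ln\frac{ed}{b}\Big\}\Big\}.
$$

For means in $[-1,1]^d$, Theorems 3 and 4 show that the minimax $\ell_p$ error is of order $s^{1/p}\min\{1,r\}$. For product Bernoulli and Gaussian distributions, respectively, $r$ equals

$$
r_{\mathcal B}=\sqrt{\frac{dq}{nb}}+\sqrt{\frac{\ln(ed/s)}{n}},\tag{1}
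$$

$$
r_{\mathcal G}=\frac1{\sqrt L}\ln\Big(1+\sqrt{\frac{Ldq}{nb}}\Big)+\sqrt{\frac{s}{nb}}\,\ln\frac{ed}{s}+\sqrt{\frac{\ln(ed/s)}{n}}.\tag{2}
$$

The constants do not depend on any parameter, including $p$. The first term of (2) is the cost of searching $d$ coordinates, and the second is the cost of announcing the $s$ that are found. The formulas have the following consequences.

- If $nb\ge Ldq$, then $r_{\mathcal G}\asymp r_{\mathcal B}$, so the factor $\log(dn)$ in [1] can be removed. For $p\le2$ it can be removed in the whole range treated there.
- Under $\ell_\infty$ loss, the extra $\sqrt{\log s}$ in the Bernoulli upper bound of [1] is necessary, even with full interaction.
- Let $s=d$ be large and $\ell=\lceil\ln d\rceil$. A fixed small $\ell_\infty$ error $\varepsilon$ needs $\Theta(d/\varepsilon^2)$ bits in total for Gaussians, but $\Theta(d\ln d/\varepsilon^2)$ for Bernoulli distributions.
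- For $p>2$, the Gaussian lower bound stated in [1, Theorem 4] needs an additional hypothesis (Remark 2).

Corollary 1 gives the Gaussian rate when only the expected total communication is limited.

The lower bounds rest on Theorems 1 and 2. These recover the contraction bound of [1] and add a bound on Kullback–Leibler divergence, which stays informative when total variation is close to one. We do not treat the third family in [1], discrete distributions.

### 1.2 Previous and related work

Besides the framework of [1], we use its measure change inequality, its application of Bessel's inequality, and its idea of pruning coordinates in rounds. The Bernoulli rate under $\ell_2$ loss for all $s$ is stated in [2]. For dense Gaussian means and fixed $p$, Fisher information gives bounds without logarithmic loss [5, 6, 9, 16]. Those bounds do not capture the growth in $p$ or the sparse case.

Braverman, Garg, Ma, Nguyen and Woodruff [8] proved a distributed data processing inequality for bounded likelihood ratios, which Duchi and Rogers [10] applied to local privacy. The extension in [8] to Gaussians has a gap in its truncation step, as reported in [1]. Kazemi and Jog [15] study the information cost of testing in the same broadcast model.

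Amiraz, Krauthgamer and Nadler [3] showed that reporting unusually large coordinates recovers a sufficiently strong sparse signal with sublinear communication, and asked for matching lower bounds. This is the phenomenon behind the logarithm in (2), and our Gaussian protocol starts from their thresholding idea. We add the matching lower bound for interactive estimation, and an adaptive scheme that needs no minimum signal strength.

The product structure of transcripts is due to Bar-Yossef, Jayram, Kumar and Sivakumar [4]. Gronemeier [12] used it to split Kullback–Leibler divergence over players, and Jayram [14] proved the Hellinger inequality on which [1, 8] rely. The counting in Lemma 1 follows Han, Özgür and Weissman [13]. The $\ell_\infty$ case of Lemma 2 is in the spirit of lower bounds for noisy decision trees [11].

### 1.3 Notation

We write $\mathrm{KL}$, $\chi^2$ and $\mathrm{TV}$ for the usual divergences, with natural logarithms. The symbols $\lesssim$ and $\asymp$ hide absolute constants, and $c,C$ denote absolute constants. A random vector $\psi$ is $\sigma^2$-subgaussian if $\mathbb E e^{\langle v,\psi\rangle}\le e^{\sigma^2\|v\|_2^2/2}$ for all $v$. It suffices that its coordinates be independent and $\sigma^2$-subgaussian. A centered $\sigma$-Lipschitz function of a standard normal variable is $\sigma^2$-subgaussian [7, Theorem 5.5].

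### 1.4 Organization

Section 2 defines the model. Sections 3–5 develop the lower bound method, and Section 6 applies it. The matching protocols are in the appendix.

## 2 The setup

Player $t\in[n]$ holds $X_t$, and the samples are i.i.d. In a *fully interactive protocol* $\Pi$, the players write on a public board. The board and the public coins determine who speaks next and when the protocol stops, which happens almost surely. Each message is a randomized function of the speaker's sample, the board and the coins. The protocol is *sequential* if the players speak once each, in order.

The transcript $Y$ consists of the board and the public coins. Its law under i.i.d. samples from $P$ is denoted $P^\Pi$. As in [1], message kernels are assumed to have densities. Collecting the factors of each player shows that, given the samples $x_1,\dots,x_n$, the transcript has a density of the form $\prod_t g_t(y,x_t)$ [4]. In particular,

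$$
X_1,\dots,X_n\ \text{ are conditionally independent given }Y.\tag{3}
$$

**Communication constraints.** Messages are bits, and each player writes at most $\ell\ge1$ of them.

**Privacy constraints.** Changing one sample changes the probability of any set of transcripts by a factor of at most $e^\rho$, where $\rho>0$.

Let $\Theta=\{\theta\in[-1,1]^d:\|\theta\|_0\le s\}$, where $1\le s\le d$. The family $\mathcal B_{d,s}$ consists of the product distributions on $\{\pm1\}^d$ with mean in $\Theta$. The family $\mathcal G_{d,s}$ consists of the $\mathcal N(\theta,I_d)$ with $\theta\in\Theta$.

The risk of a protocol with estimator $\hat\theta(Y)$ is $\sup_\theta(\mathbb E\|\hat\theta-\theta\|_p^p)^{1/p}$ for $p<\infty$, and $\sup_\theta\mathbb E\|\hat\theta-\theta\|_\infty$ for $p=\infty$. Its infimum under the given constraint is $\mathcal E_p$. Requiring $\hat\theta\in\Theta$ changes this by at most a factor of two. Unlike [1], we do not cap $\mathcal E_p$ at $1$.

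## 3 Main result: Contraction for fully interactive protocols

**Theorem 1.** *Let $Q\ll P$ with $dQ/dP=1+\phi$. Run a fully interactive protocol on i.i.d. samples from $P$, and put $a_t=\mathbb E[\phi(X_t)\mid Y]$. Then*

$$
\mathrm{KL}(P^\Pi\|Q^\Pi)=\sum_{t=1}^n\mathbb E\big[a_t-\ln(1+a_t)\big],
\qquad
\mathrm{TV}(P^\Pi,Q^\Pi)^2\le6\sum_{t=1}^n\mathbb E a_t^2 .
$$

*Proof.* By (3),

$$
\frac{dQ^\Pi}{dP^\Pi}=\mathbb E\Big[\prod_t(1+\phi(X_t))\,\Big|\,Y\Big]=\prod_t(1+a_t).
$$

Since $\mathbb E a_t=0$, taking logarithms gives the identity.

For the inequality, let $A=\sum_t a_t$, $V=\sum_t a_t^2$ and $v=\mathbb EV$. We may assume $v<1/6$. For $t\ne t'$, (3) gives $\mathbb E[a_ta_{t'}]=\mathbb E[\phi(X_t)\phi(X_{t'})]=0$. Thus $\mathbb EA=0$ and $\mathbb EA^2=v$. We use

$$
\ln(1+a)\ge a-a^2\qquad(a\ge e^{-1}-1).\tag{4}
$$

If $V\le1/4$, then (4) gives $\prod_t(1+a_t)\ge e^{A-V}\ge1+A-V$. If $V>1/4$, then $1<4V$. In either case $(1-\prod_t(1+a_t))_+\le(-A)_++4V$. Taking expectations,

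$$
\mathrm{TV}(P^\Pi,Q^\Pi)\le\tfrac12\sqrt v+4v\le\sqrt{6v}.\qquad\blacksquare
$$

**Remark 1.** For a sequential protocol, $\mathbb Ea_t^2$ is an average, over the channels $W$ used by player $t$, of

$$
\int\frac{\mathbb E_P[\phi(X)W(y\mid X)]^2}{\mathbb E_P[W(y\mid X)]}\,d\mu(y).
$$

Apply the second bound to neighboring points of a hypercube, and use convexity and Cauchy–Schwarz. This gives [1, Theorem 1], with $6$ in place of $7$.

## 4 Consequences of the general bound

Fix $P$ and alternatives $Q_1,\dots,Q_k$ with $dQ_i/dP=1+\phi_i$. Let $\nu_t$ be the conditional law of $X_t$ given $Y$, under $P$. Define

$$
I_t=\mathbb E\,\mathrm{KL}(\nu_t\|P),\qquad V_t=\mathbb E\,\chi^2(\nu_t\|P),\qquad \omega_t=\Pr(\text{player }t\text{ speaks}).
$$

**Assumption 1 (Splitting).** We have $\phi=\psi+\zeta$, where under $P$ the vector $\psi$ is $\sigma^2$-subgaussian and the $\zeta_i$ are pairwise orthogonal with $\mathbb E\zeta_i^2\le\alpha^2$.

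**Assumption 2 (Lower tail).** There is a vector $\lambda$, $\sigma^2$-subgaussian under $P$, such that $\ln(1+\phi_i)\ge\lambda_i-\frac12$ for all $i$.

**Theorem 2.** *Let $\Gamma=\sum_t\big(2\sigma^2I_t+\alpha^2\min\{k\omega_t,V_t\}\big)$. Under Assumption 1,*

$$
\sum_{i=1}^k\mathrm{TV}(P^\Pi,Q_i^\Pi)^2\le12\,\Gamma .
$$

*If Assumption 2 also holds, then*

$$
\sum_{i=1}^k\mathrm{KL}(P^\Pi\|Q_i^\Pi)\le4\,\Gamma .
$$

*Proof.* Write $a_{t,i}=\mathbb E_{\nu_t}\phi_i$. The measure change inequality [1, Appendix B], a consequence of the Gibbs variational principle, states that

$$
\|\mathbb E_\nu\psi\|_2^2\le2\sigma^2\,\mathrm{KL}(\nu\|P)\tag{5}
$$

for every $\nu$ and every $\psi$ that is $\sigma^2$-subgaussian under $P$.

The $\zeta_i$ are centered, so Bessel's inequality gives $\|\mathbb E_{\nu_t}\zeta\|_2^2\le\alpha^2\chi^2(\nu_t\|P)$. Also, the event that player $t$ speaks is independent of $X_t$, and outside it $\nu_t=P$. Jensen's inequality therefore gives $\mathbb E\|\mathbb E_{\nu_t}\zeta\|_2^2\le k\omega_t\alpha^2$. Together these yield $\sum_{t,i}\mathbb Ea_{t,i}^2\le2\Gamma$, and Theorem 1 proves the first claim.

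For the second claim, fix $t,i$ and write $a=a_{t,i}$ and $m=\mathbb E_{\nu_t}\lambda_i$. By Jensen's inequality, $\ln(1+a)\ge m-\frac12$. If $1+a<e^{-1}$, then $m<-\frac12$, and

$$
a-\ln(1+a)\le e^{-1}-\tfrac12-m\le2m^2 .
$$

Otherwise (4) applies. Hence $a-\ln(1+a)\le a^2+2m^2$ always. Sum over $t$ and $i$, and apply Theorem 1 and (5). The result is at most $2\Gamma+4\sigma^2\sum_tI_t\le4\Gamma$. ∎

Both kinds of constraint enter only through the next lemma.

**Lemma 1.** *For every $P$ and $t$, the inequality $I_t\le\ln(1+V_t)$ holds. The right side is at most $\ell$ for $\ell$-bit protocols, and at most $\min\{\rho,\rho^2\}$ for $\rho$-LDP protocols.*

*Proof.* Let $f$ be the density of the law of $(X_t,Y)$ with respect to the product of its marginals. Then $I_t=\mathbb E\ln f(X_t,Y)$ and $1+V_t=\mathbb Ef(X_t,Y)$. The first inequality is Jensen's.

For an $\ell$-bit protocol, condition on the public coins and let $\bar g_j(y)=\mathbb E_Pg_j(y,X)$. Since $g_t\le1$, we have $f\le1/\bar g_t$. Thus

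$$
1+V_t\le\sum_y\prod_{j\ne t}\bar g_j(y),
$$

where the sum is over boards of positive probability. If player $t$ wrote fair coins instead, each such board would have probability at least $2^{-\ell}\prod_{j\ne t}\bar g_j(y)$. So the sum is at most $2^\ell$.

For an LDP protocol, $f\in[e^{-\rho},e^\rho]$. Integrating $(e^\rho-f)(f-e^{-\rho})\ge0$ against the product of the marginals gives $1+V_t\le e^\rho+e^{-\rho}-1\le e^{\min\{\rho,\rho^2\}}$. ∎

## 5 An Assouad-type bound with an exponent

Fix either family and $\gamma\in(0,1]$. For $S\subseteq[d]$, let $P_S$ be the distribution with mean $\gamma\mathbf 1_S$, and write $S+j$ for $S\cup\{j\}$.

In all lower bounds we assume $s\le\lceil d/2\rceil$, so that $d-s+1\ge\max\{s,d/2\}$. Decreasing $s$ to this value changes the claimed rates only by constant factors. Let $S$ be a uniform set of size $s-1$, and let $J$ be uniform outside $S$. Define

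$$
K=\mathbb E\,\mathrm{KL}(P_S^\Pi\|P_{S+J}^\Pi),\qquad \Delta=\mathbb E\,\mathrm{TV}(P_S^\Pi,P_{S+J}^\Pi).
$$

**Lemma 2.** *If $K\le q/2$ or $\Delta\le1/2$, then every estimator based on $\Pi$ has risk $\gtrsim s^{1/p}\gamma$.*

*Proof.* Let $\mathbb P_0$ and $\mathbb P_1$ be the laws of $(S,J,Y)$ when $Y\sim P_S^\Pi$ and $Y\sim P_{S+J}^\Pi$, respectively. Their divergence is $K$ and their total variation distance is $\Delta$. Let $\hat S=\{i:\hat\theta_i>\gamma/2\}$. Each coordinate that $\hat S$ misclassifies has error at least $\gamma/2$.

Suppose $p<\infty$. Put $\epsilon_0=\mathbb P_0(J\in\hat S)$ and $\epsilon_1=\mathbb P_1(J\notin\hat S)$. By the Bretagnolle–Huber inequality [17, Lemma 2.6],

$$
\epsilon_0+\epsilon_1\ge\max\{1-\Delta,\tfrac12e^{-K}\}\ge\tfrac12e^{-p/2}.
$$

Under $\mathbb P_0$, the expected number of false positives is $(d-s+1)\epsilon_0\ge s\epsilon_0$. Given $S+J$, the index $J$ is uniform in that set, so under $\mathbb P_1$ the expected number of false negatives is $s\epsilon_1$. The $p$th power of the risk is therefore at least $(\gamma/2)^ps\,e^{-p/2}/4$.

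Suppose $p=\infty$. Let $\delta$ be the largest probability that $\hat S$ differs from the support, over supports of size $s-1$ or $s$. Then $\mathbb P_0(\hat S=S)\ge1-\delta$. For a support $S'$ of size $s$, the $s$ events $\hat S=S'\setminus\{j\}$ are disjoint errors. Hence $\mathbb P_1(\hat S=S)\le\delta/s$. By data processing,

$$
\Delta\ge1-2\delta,\qquad K\ge(1-\delta)\ln(s/\delta)-\ln2 .
$$

If $\delta<1/11$, then $\Delta>1/2$ and $K>\frac12\ln(es)$, contrary to the hypothesis. So the risk is at least $\gamma/22$. ∎

We also record the standard bound for unconstrained estimation.

**Lemma 3.** *For either family and any protocol, the risk is $\gtrsim s^{1/p}\min\{1,\sqrt{(q+\ln(ed/s))/n}\}$.*

*Proof.* For $\gamma\le1/3$, the divergence between one-dimensional distributions of means $0$ and $\gamma$ is at most $\gamma^2$ in either direction. Thus $K\le n\gamma^2$, and Lemma 2 gives the term with $q$.

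This suffices unless $m=\lfloor d/s\rfloor\ge4$. In that case, take $s$ disjoint blocks of size $m$. In each, give one uniformly chosen coordinate the mean $\gamma=\min\{1/3,\sqrt{\ln m/(4n)}\}$. The samples carry at most $n\gamma^2$ nats about each chosen index. By Fano's inequality, the largest entry of $\hat\theta$ in a block is misplaced with probability at least $1/4$. When it is, some coordinate of that block has error at least $\gamma/2$. ∎

## 6 Applications

We prove the lower bounds here and the upper bounds in the appendix. When $b=d$, both lower bounds follow from Lemma 3. We may thus assume $b<d$, so that Lemma 1 gives $I_t\le b$ and $V_t\le e^b-1$. Lemma 3 also supplies the last term of (1) and (2). It suffices to treat the other terms one at a time.

### 6.1 Product Bernoulli family

**Theorem 3.** *For all $n\ge1$, $1\le s\le d$ and $p\in[1,\infty]$, under either constraint,*

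$$
\mathcal E_p(\mathcal B_{d,s})\asymp s^{1/p}\min\{1,r_{\mathcal B}\}.
$$

*The upper bound is attained by a sequential protocol.*

*Proof of the lower bound.* Take $P=P_S$ and $Q_i=P_{S+i}$ for $i\notin S$, with $\gamma\le1/3$. Then $\phi_i(x)=\gamma x_i$. Both assumptions hold with $\sigma=\gamma$ and $\zeta=\lambda=0$. Theorem 2 gives $K\lesssim nb\gamma^2/d$. Apply Lemma 2 with $\gamma=c\min\{1,\sqrt{dq/(nb)}\}$. ∎

### 6.2 Gaussian family

**Theorem 4.** *For all $n\ge1$, $1\le s\le d$ and $p\in[1,\infty]$, under either constraint,*

$$
\mathcal E_p(\mathcal G_{d,s})\asymp s^{1/p}\min\{1,r_{\mathcal G}\}.
$$

*The upper bound is attained by a sequential protocol.*

*Proof of the lower bound.* Let $Z$ denote a standard normal variable.

**The first term.** Take $P=P_S$ and $Q_i=P_{S+i}$ for $i\notin S$. Then $1+\phi_i(x)=e^{\gamma x_i-\gamma^2/2}$. With $z=2+\sqrt{2L}$, split this likelihood ratio as

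$$
e^{\gamma\min\{x_i,z\}-\gamma^2/2}+e^{-\gamma^2/2}\,(e^{\gamma x_i}-e^{\gamma z})_+ .
$$

Let $\psi_i$ and $\zeta_i$ be the two summands after centering. Different $i$ give independent variables. The first summand is $\gamma e^{\gamma z}$-Lipschitz. The second is at most $\gamma(x_i-z)_+e^{x_i}$, and

$$
\mathbb E\big[(Z-z)_+^2e^{2Z}\big]=e^2\,\mathbb E\big(Z-\sqrt{2L}\big)_+^2\le4e^{-L}.
$$

Both assumptions therefore hold with

$$
\sigma^2=e^4\gamma^2e^{3\gamma\sqrt L},\qquad\alpha^2=4\gamma^2e^{-L},\qquad\lambda_i=\gamma x_i .
$$

The definition of $L$ gives $e^{-L}\min\{d,e^b-1\}\le b$, as one checks separately for $b\le1$, $L=b$ and $L=\ln(ed/b)$. By Theorem 2,

$$
K\lesssim\frac{nb}{d}\,\gamma^2e^{3\gamma\sqrt L}.\tag{6}
$$

Put $y=\ln(1+\sqrt{Ldq/(nb)})$ and $\gamma=c\min\{1,y/\sqrt L\}$, with $c\le1/3$. Since $y^2e^y\le(e^y-1)^2$, we have $\gamma^2e^{3\gamma\sqrt L}\le c^2dq/(nb)$. For small $c$ this gives $K\le q/2$, and Lemma 2 applies.

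**The second term.** We pass from $P_S$ to $P_{S+J}$ through an intermediate distribution whose likelihood ratio is subgaussian with respect to both. Put

$$
u=1+\tfrac18\ln(d/s),\qquad z=u/\gamma,\qquad w(x)=\min\{1,(2-x/z)_+\}.
$$

Since $z\ge\gamma$, the normalizer $\bar w=\mathbb Ew(Z+\gamma)$ is at least $1/2$. For $i\notin S$, define $Q_{S,i}$ by

$$
\frac{dQ_{S,i}}{dP_{S+i}}(x)=\frac{w(x_i)}{\bar w},
\qquad\text{so that}\qquad
\frac{dQ_{S,i}}{dP_S}(x)=\frac{w(x_i)\,e^{\gamma x_i-\gamma^2/2}}{\bar w}.
$$

The first ratio is $(2\gamma/u)$-Lipschitz in $x_i$. The second vanishes for $x_i\ge2z$ and is $4\gamma e^{2u}$-Lipschitz.

Apply the total variation bound of Theorem 2 twice, with $\zeta=0$. Taking $P=P_S$ and summing over $i\notin S$ gives

$$
\sum_{i\notin S}\mathrm{TV}(P_S^\Pi,Q_{S,i}^\Pi)^2\lesssim nb\,\gamma^2e^{4u}.
$$

Taking $P=P_{S'}$ with $|S'|=s$ and summing over $i\in S'$ gives

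$$
\sum_{i\in S'}\mathrm{TV}(P_{S'}^\Pi,Q_{S'\setminus\{i\},i}^\Pi)^2\lesssim nb\,\gamma^2/u^2 .
$$

By the triangle inequality and Cauchy–Schwarz,

$$
\Delta\lesssim\gamma\sqrt{nb}\Big(\frac{e^{2u}}{\sqrt d}+\frac1{u\sqrt s}\Big)\lesssim\frac{\gamma\sqrt{nb/s}}{\ln(ed/s)} .
$$

Lemma 2 now applies with $\gamma=c\min\{1,\sqrt{s/(nb)}\ln(ed/s)\}$. ∎

**Remark 2.** For $s\ge4\log d$, [1, Theorem 4] states the lower bound $\min\{1,\sqrt{ds^{2/p}/(n\ell\log(dn))}\}$, up to a constant. Take $s=\lceil4\log d\rceil$, $\ell=\lceil\ln d\rceil$ and $n=\lceil d/\ln^2d\rceil$. That bound is then of constant order. For fixed $p>2$, however, Theorem 4 gives

$$
\mathcal E_p\asymp(\ln d)^{1/p-1/2}\ln\ln d\to0 .
$$

The proof in [1] uses $\gamma\lesssim1/\sqrt{\ln(dn)}$, a condition that is not carried into the statement. The general bounds of [1] are unaffected.

For $p\le2$ and $s\ge4\log d$, a risk of at most $1$ forces $r_{\mathcal G}\lesssim L^{-1/2}$, and hence $r_{\mathcal G}\asymp r_{\mathcal B}$. In that range the bound of [1] holds without the logarithm.

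### 6.3 Total communication

We finally consider the cost measure of [8].

**Corollary 1.** *Suppose that the only constraint is that the expected number of bits on the board is at most $B$ under every $\theta\in\Theta$, where $1\le B\le nd$. Let $b=\max\{1,B/n\}$. Then $\mathcal E_p(\mathcal G_{d,s})\asymp s^{1/p}\min\{1,r\}$, where $r$ is given by (2) with $L=\ln(ed/b)$ and with $B$ in place of $nb$.*

*Proof.* Given the public coins, the possible boards form a prefix-free code. Since the samples are independent, $\sum_tI_t\le B$. Also $\sum_t\omega_t\le\min\{n,B\}=B/b$. Hence $\Gamma\le2\sigma^2B+\alpha^2dB/b$, and $e^{-L}d/b\le1$. The preceding proof applies Theorem 2 only with $P\in\mathcal G_{d,s}$, so it goes through with $B$ in place of $nb$.

For the upper bound, put $\ell=\lfloor\max\{b,\ln(ed)\}\rfloor$, and note that $\ln(ed)\le s\ln(ed/s)$. If $B<\ell$, the second term of $r$ is at least $1$, and the estimate $0$ suffices. Otherwise apply Theorem 4 with $n_1=\min\{n,\lfloor B/\ell\rfloor\}$ players and $\ell$ bits each. We have

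$$
B/2\le n_1\ell\le B,\qquad \min\{\ell,\ln(ed/\ell)\}\asymp L,\qquad \frac1{n_1}\lesssim\frac1n+\frac{\ln(ed)}B .
$$

The resulting extra term $\sqrt{\ln(ed/s)\ln(ed)/B}$ is at most the second term of $r$. ∎

## Appendix A. Upper bounds

It suffices to treat $p<\infty$, since the bound for $p=\ln(es)$ implies the one for $p=\infty$. Let $r$ be the claimed rate and put $\gamma=C_*r$, where $C_*$ is a sufficiently large absolute constant. If $\gamma>1$, output $0$. Otherwise we construct an estimate with

$$
\mathbb E\|\hat\theta-\theta\|_p^p\le s(C\gamma)^p .
$$

Below, no constant $C$ or implied constant depends on $C_*$.

### A.1 Product Bernoulli distributions

A *sign question* asks a player for the sign of one coordinate, passed through binary randomized response with privacy parameter $\rho_0=\min\{1,\sqrt b\}$. Under either constraint, a player can answer $\bar b=\max\{1,\lfloor b\rfloor\}$ such questions.

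Put $\eta=\tanh(\rho_0/2)$, so that $\eta^2\bar b\asymp b$. An answer about coordinate $i$ has mean $\eta\theta_i$ in the Bernoulli case. In the Gaussian case it has mean $\eta(2\Phi(\theta_i)-1)$, where $\Phi$ is the normal distribution function. Both functions have slope at least $0.48\eta$ on $[-1,1]$. Average $N$ answers, clip to the range of the function, and invert. By Hoeffding's inequality, the resulting $\tilde\theta_i\in[-1,1]$ satisfies

$$
\Pr(|\tilde\theta_i-\theta_i|\ge x)\le2e^{-N\eta^2x^2/10}.\tag{7}
$$

Doing this for $k$ coordinates takes $N\lceil k/\bar b\rceil$ players.

**Lemma 4 (Pruning).** *For either family and any set $A$ of $k$ coordinates, there is a sequential protocol with at most*

$$
C\gamma^{-2}\big(kp/b+p+\ln(ed/s)\big)
$$

*players such that $\sum_{i\in A}\mathbb E|\hat\theta_i-\theta_i|^p\le s(C\gamma)^p$.*

*Proof.* Start with $A_0=A$. While $|A_j|>\max\{4s,\bar b\}$, estimate each coordinate of $A_j$ from $N_j=\lceil40(p+j)/(\eta\gamma)^2\rceil$ fresh answers. Let $A_{j+1}$ contain the $\lceil|A_j|/2\rceil$ coordinates whose estimates are largest in absolute value. Discarded coordinates are estimated by $0$. The sizes decrease geometrically, so these rounds use at most $Ckp/(b\gamma^2)$ players.

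Suppose $|\theta_i|=x\ge\gamma$. If $i$ is discarded in round $j$, then either its estimate errs by at least $x/2$, or at least $|A_j|/4$ zero coordinates have estimates that err by at least $x/2$. By (7) and Markov's inequality, this has probability at most $10e^{-(p+j)x^2/\gamma^2}$. Summing over $j$, the contribution of $i$ through being discarded is at most $16x^pe^{-px^2/\gamma^2}\le16\gamma^p$. If $|\theta_i|<\gamma$, that contribution is at most $\gamma^p$.

Let $A'$ be the final set and put $h=p+\ln(1+|A'|/s)$. Estimate its coordinates from $\lceil10h/(\eta\gamma)^2\rceil$ answers each, and output $\hat\theta_i=\tilde\theta_i\mathbf 1\{|\tilde\theta_i|\ge\gamma\}$. If $|A'|\le4s$, this takes at most $Cp(k/b+1)/\gamma^2$ players. Otherwise $|A'|\le\bar b$ and $\eta\asymp1$, so it takes at most $C(p+\ln(ed/s))/\gamma^2$.

By (7), each nonzero coordinate of $A'$ contributes at most $(C\gamma)^p$. For a zero coordinate,

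$$
\Pr(|\hat\theta_i|\ge x)\le2e^{-h\max\{x,\gamma\}^2/\gamma^2}\le\frac{2s}{|A'|}\,e^{-px^2/\gamma^2}\qquad(x>0).
$$

Integrating, the zero coordinates contribute at most $2s\gamma^p$ in total. ∎

Taking $A=[d]$ and using $b\le d$ proves the upper bound in Theorem 3.

### A.2 Gaussian mean estimation

Put $R=\exp(4\gamma\sqrt L/C_*)$. From $\gamma=C_*r_{\mathcal G}$ and $e^y-1\le ye^y$ we obtain

$$
nb\gamma^2\ge\frac{C_*^2\,dp}{\sqrt R},\qquad nb\gamma^2\ge C_*^2\,s\ln^2\frac{ed}s,\qquad n\gamma^2\ge C_*^2\ln\frac{ed}s .\tag{8}
$$

Since $d/b\ge e^{L-1}$ and $\sqrt R\le e^{L/2}$, the first inequality also gives

$$
n\gamma^2\ge C_*^2\,p\,e^{L/2-1}.\tag{9}
$$

If $R\le e^4$, Lemma 4 with $A=[d]$ finishes the proof. Assume from now on that $R>e^4$. Then

$$
b\ge L>C_*^2,\qquad\gamma\ge L^{-1/2},\qquad R\le e^{\sqrt L},\qquad d\ge e^{L-1}.
$$

In particular, $L$ exceeds any absolute constant we need.

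The plan is to estimate most coordinates cheaply and to flag $O(d/R)$ others, which are then handled by Lemma 4. A question has *cost* $\kappa$ if its answer fits in $\kappa$ bits and is $\kappa$-LDP. Sign questions now have cost $1$, and a player may answer any questions of total cost at most $b$. In Steps 1 and 2, every question goes to a fresh player. Step 3 packs the questions together.

#### Step 1: Flagging inaccurate coordinates

Suppose we have a group $G$ of coordinates and current estimates $c_i\in[-1,1]$. Write $v_i=\theta_i-c_i$. A *sweep* has parameters $\tau\ge0$, $\delta\in(0,1]$ and $\Lambda\ge e$. Set

$$
z=\frac{4\ln\Lambda}{\delta},\qquad\beta=\Pr(Z>z),\qquad m=\Big\lfloor\frac1{16\beta}\Big\rfloor,\qquad N=\Big\lceil\frac2{\beta\Lambda}\Big\rceil .
$$

Here $z\ge4$ and $1/(32\beta)\le m\le e^{z^2}$. Assume $|G|\ge m$, and split $G$ into at most $2|G|/m$ blocks of size at most $m$. Initially no coordinate is flagged.

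A *probe* of a block asks a player with sample $X$ for the first unflagged $i$ in the block with $|X(i)-c_i|>\tau+z$. The answer is "none" if there is no such $i$. With probability $1/8$, the player instead answers uniformly among "none" and the unflagged indices of the block. A reported index becomes flagged. Each block is probed until it has produced $N$ answers "none".

A probe has at most $m+1$ answers and is $\ln(7m+8)$-LDP, so it costs at most $2z^2$.

**Lemma 5.** *A coordinate with $|v_i|\ge\tau+x\delta$, where $x\ge1$, stays unflagged with probability at most $e^{-\Lambda x}$. The number $T$ of probes satisfies $T\le100|G|$ and*

$$
\mathbb ET\le\tfrac43\Big(\#\{i\in G:|v_i|>\tau\}+\frac{192|G|}{\Lambda}\Big).
$$

*Proof.* For $0\le y\le2$, shifting the normal density gives

$$
\Pr(Z>z-y)\ge\beta e^{zy-y^2/2}\ge\beta e^{zy/2}.
$$

Taking $y=\delta$ shows that $\beta\Lambda\le1$, and hence $N\le96m/\Lambda$.

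Let $\beta_i=\Pr(|X(i)-c_i|>\tau+z)$. If $|v_i|\ge\tau+x\delta$, then $x\delta\le2$, and so $\beta_i\ge\beta\Lambda^{2x}$. While $i$ is unflagged, independence of the coordinates gives

$$
\Pr(\text{answer }i)\ge\beta_i\Pr(\text{answer “none”}).
$$

The uniform noise preserves this inequality. It follows that $(1+\beta_i)^{\#\text{none}}\,\mathbf 1\{i\text{ unflagged}\}$ is a supermartingale. So $i$ stays unflagged with probability at most

$$
(1+\beta_i)^{-N}\le e^{-N\beta_i/2}\le e^{-\Lambda^{2x-1}}\le e^{-\Lambda x}.
$$

There are at most $192|G|/\Lambda$ answers "none", and every other probe flags a new coordinate. This gives the deterministic bound. Given the past, a probe flags a coordinate with $|v_i|\le\tau$ with probability at most $2\beta m+1/8\le1/4$. Therefore

$$
\mathbb ET\le\frac{192|G|}{\Lambda}+\#\{i\in G:|v_i|>\tau\}+\tfrac14\mathbb ET.\qquad\blacksquare
$$

#### Step 2: Repeated correction

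Let $R_0=\min\{ed/s,R\}$ and $R_j=R_0^{2^j}$. Let $J\ge0$ be the least index with $R_J\ge R$, so that $R_J\le R^2$. For $0\le j\le J$, put

$$
\delta_j=\gamma\,2^{-\min\{j,J-j\}},\qquad\tau_j=\sum_{j'<j}\delta_{j'}\le4\gamma .
$$

The corresponding thresholds $z_j=4\ln R_j/\delta_j$ satisfy

$$
z_j\le\frac{4^{j+1}\ln R_0}{\gamma},\qquad z_j\le\frac{4\ln R_J}{\gamma}\le\frac{32\sqrt L}{C_*}.\tag{10}
$$

Partition $[d]$ into groups with sizes between $M$ and $2M$, where $M=\lceil e^{L/10}\rceil$. By (10), $M$ is at least every block size $m$ used below.

Each group starts with $c=0$ and runs stages $j=0,\dots,J$ independently of the other groups. Stage $j$ is a new sweep with parameters $(\tau_j,\delta_j,R_j)$. If $j<J$, each flagged $c_i$ is then replaced by a fresh estimate whose error exceeds $\delta_j$ with probability at most $1/R_{j+1}$. By (7), this takes at most $Cz_j^2$ sign questions per flagged coordinate. The output is $c$, together with the set $F$ of coordinates flagged in stage $J$.

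At the start of stage $j$,

$$
\mathbb E\,\#\{i:|\theta_i-c_i|>\tau_j\}\le3d/R_j .
$$

For $j=0$ this holds because $s\le ed/R_0$. After stage $j<J$, a coordinate can have error above $\tau_{j+1}$ only if it was missed or badly re-estimated. These events have probabilities at most $e^{-R_j}\le1/R_{j+1}$ and $1/R_{j+1}$, which proves the claim.

By Lemma 5, stage $j$ makes at most $260d/R_j$ probes in expectation, over all groups. In particular $\mathbb E|F|\le260d/R$. By (10) and $R_0\ge e$, the expected total cost is at most

$$
C\sum_{j\le J}\frac{d\,z_j^2}{R_j}\lesssim\frac{d\ln^2R_0}{R_0\,\gamma^2}.\tag{11}
$$

Let $\kappa_i=\Pr(\theta_i\ne0\text{ or }c_i\ne0)$. Then

$$
\sum_i\kappa_i\le s+260\sum_{j<J}d/R_j\lesssim s,
$$

because the last sum is empty unless $R_0=ed/s$.

In the last sweep, $\delta_J=\gamma$ and $\tau_J\le4\gamma$. An error of size $\tau_J+x\gamma$ with $x\ge1$ escapes flagging with probability at most $e^{-Rx}$. Since $(4+x)e^{-x}\le5$, for every $1\le h\le R$ we get

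$$
\mathbb E\big[|c_i-\theta_i|^h\,\mathbf 1\{i\notin F\}\big]\le(5\gamma)^h\kappa_i .\tag{12}
$$

#### Step 3: Assigning questions to players

Put $w=\lceil p/R\rceil$ and $h=p/w\in[1,R]$. We make $4w$ independent runs of Step 2, each with $n'=\lfloor n/(8w)\rfloor$ players. Since $w\le p$, (9) gives $n'\ge e^{L/2}$.

The expected cost (11) is at most $n'b/24$. If $w=1$, this follows from (8) and

$$
d\ln^2R_0/R_0\lesssim s\ln^2(ed/s)+d/\sqrt R .
$$

If $w>1$, then $w\le2p/R$, so (8) gives $nb\gamma^2/w\ge C_*^2d$, which again suffices.

By (10), each question costs between $1$ and $L/2\le b/2$. There are at most $L$ stages. Lemma 5 therefore bounds the cost of any one group by $CML^2\le H$, where $H=e^{L/8}$.

Give each new player the next question of each unfinished group in turn, as long as the total cost stays within $b$. The assigned questions depend only on earlier players' answers and involve disjoint coordinates. So the answers have the same joint law as in Step 2.

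Each player either carries cost more than $b/2$ or advances every unfinished group. At most $H$ players are of the second kind. If the total cost is at most $n'b/4$, the run thus ends within $n'/2+H\le n'$ players.

Say that the run *fails* if it does not end in time or if $|F|>1560d/R$. A failed run returns $c=0$ and $F=\emptyset$. By Chernoff's bound, a sum of independent variables in $[0,D]$ exceeds $a$ with probability at most $2^{-a/D}$, provided $a$ is at least six times its mean. Apply this to the costs of the groups, with $D=H$, and to their numbers of flags, with $D=2M$. The failure probability is at most

$$
2^{-n'b/(4H)}+2^{-780d/(MR)}\le2\cdot2^{-e^{L/4}}\le\gamma^h .
$$

The last step uses $h\ln(1/\gamma)\le e^{\sqrt L}\ln L$.

For the returned pair $(c,F)$, put $e_i=|c_i-\theta_i|\,\mathbf 1\{i\notin F\}$. On failure, $e_i=|\theta_i|\le\mathbf 1\{\theta_i\ne0\}$. So (12) gives

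$$
\mathbb Ee_i^h\le(6\gamma)^h\kappa_i .\tag{13}
$$

#### Step 4: Combining the runs

Let $F^*$ contain the coordinates flagged in more than $2w$ of the $4w$ runs. Then $|F^*|\le3120d/R$ always. Estimate these coordinates by Lemma 4. By (8) and (9), the remaining $n/2$ players suffice. These coordinates contribute at most $s(C\gamma)^p$.

For $i\notin F^*$, let $\hat\theta_i$ be a median of the values $c_i$ over the runs that did not flag $i$. There are at least $2w$ such runs, and at least $w$ of them have error at least $|\hat\theta_i-\theta_i|$. Write $e_{i,k}$ for the value of $e_i$ in run $k$. Since $p=hw$,

$$
|\hat\theta_i-\theta_i|^p\,\mathbf 1\{i\notin F^*\}\le\sum_{\substack{\mathcal K\subseteq[4w]\\|\mathcal K|=w}}\ \prod_{k\in\mathcal K}e_{i,k}^h .
$$

By independence and (13), the expectation is at most $2^{4w}(6\gamma)^p\kappa_i^w\le(96\gamma)^p\kappa_i$. Summing over $i$ and using $\sum_i\kappa_i\lesssim s$ completes the proof of Theorem 4. ∎
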